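\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\Gamma}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title{On the inaudibility of compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dirac operator of a hyperbolic manifold with cusps can have discrete spectrum. In dimension two that spectrum
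is known to determine the number of cusps. We show that in dimension three it does not even determine whether cusps
are present: a closed and a noncompact hyperbolic $3$-manifold can be Dirac isospectral. We obtain analogous pairs
of complex hyperbolic manifolds, and show that the Dirac spectrum of an irreducible locally symmetric space does not
determine its $\Q$-rank. For the Laplacian of a flat line bundle the phenomenon occurs already on surfaces, where
the smallest possible order of the bundle is six.
\vspace{12pt}

\noindent{\bf Keywords:} Isospectral manifolds, Dirac operator, hyperbolic manifolds, cusp forms,
Jacquet--Langlands correspondence, trace formula.
\end{abstract}

\section{Introduction}\label{sec:intro}

Inverse spectral geometry, in the tradition of Kac \cite{Kac}, asks which properties of a manifold are determined
by the spectrum of a natural operator on it. For the Laplacian on functions on a locally symmetric space of finite
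volume, compactness is such a property, for the simple reason that cusps produce continuous spectrum.

That reason is not available for the Dirac operator. B\"ar \cite{Bar} proved that the Dirac spectrum of a cusped
hyperbolic manifold is either the whole real line or discrete, according to the behavior of the spin structure along
the cusps. He showed that the second case occurs in dimensions two and three, and Martelli and Reid \cite{MR} gave
examples up to dimension eight. The Laplacian of a flat line bundle can likewise have discrete spectrum. One is then
faced with a sequence of eigenvalues obeying the usual Weyl law \cite{Moroianu}, and with the question whether this
sequence reveals that the manifold is noncompact. Stan \cite{Stan} answered the question for hyperbolic surfaces:
$k$ cusps contribute the term $-k\log 2/\sqrt{4\pi t}$ to the heat trace on half spinors, so the Dirac spectrum
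determines $k$. We have found no answer in the literature in any higher dimension. The purpose of this paper is to
show that in every dimension from three on, the Dirac spectrum of a locally symmetric space does not determine
whether it is compact.

The closest earlier results come from arithmetic. Vign\'eras \cite{Vigneras} constructed isospectral closed
hyperbolic manifolds from different orders in one quaternion algebra. The Jacquet--Langlands correspondence
\cite{JL} relates different algebras, and in its classical form it identifies the nonzero spectrum of a compact
quotient with the \emph{new} part of the cuspidal spectrum of a noncompact one; see \cite{BJ,Strombergsson} for
surfaces and \cite{Raimbault} for $3$-manifolds. Oldforms and Eisenstein series are left over. We choose the lattices
and the twisting characters so that nothing is left over.

In the statements below, manifolds are connected, oriented, complete, and without boundary. Two self-adjoint
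operators are called \emph{isospectral} if both have discrete spectrum, with the same eigenvalues and the same
multiplicities. For Dirac operators this includes the signs of the eigenvalues.
\medskip

\noindent{\bf Theorem A.\ } There exist a closed hyperbolic spin $3$-manifold and a noncompact hyperbolic spin
$3$-manifold of finite volume whose Dirac operators are isospectral. There are such pairs of arbitrarily large
volume. In every dimension $\geq 3$ there exist a closed and a noncompact locally symmetric spin manifold which are
locally isometric and Dirac isospectral.
\medskip

The last assertion is obtained by taking products. Our next two results provide irreducible examples, first of
negative curvature and then of higher rank.
\medskip

\noindent{\bf Theorem B.\ } For every $r\geq 2$ there exist two complex hyperbolic manifolds of complex dimension
$r$ and finite volume, one closed and one noncompact, and on each a flat line bundle with holonomy in $\{\pm1\}$,
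such that the twisted Hodge Laplacians are isospectral in every degree. If $r$ is odd, the two manifolds also carry
spin structures whose Dirac operators are isospectral.
\medskip

\noindent{\bf Theorem C.\ } Let $n\geq 2$. There exist arithmetic spin manifolds $M_m$ covered by
$SL(n,\C)/SU(n)$, one for each positive divisor $m$ of $n$, such that $M_m$ has $\Q$-rank $m-1$ and all the $M_m$ are
Dirac isospectral.
\medskip

Here $M_1$ is closed, and it admits no metric of positive scalar curvature \cite{GL}. For $n\geq 4$, on the other
hand, $M_n$ admits a complete metric of uniformly positive scalar curvature \cite{BW}.

Stan's theorem rules out an analogue of theorem A for hyperbolic surfaces. For flat line bundles on surfaces there
is a precise threshold. We write $\mathbb H$ for the upper half plane.
\medskip

\noindent{\bf Theorem D.\ } Let $L$ be the flat line bundle on the four-punctured sphere
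$\G_1(6)\backslash\mathbb H$ defined by the character
\[
\begin{pmatrix} a&b\\ 6c&d\end{pmatrix}\ \longmapsto\ e^{2\pi i(b+c)/6}\,.
\]
The Laplacian of $L$ is isospectral to the Laplacian of a flat unitary line bundle on a closed hyperbolic surface of
genus two. No flat line bundle of order at most five on a noncompact hyperbolic surface of finite area is
isospectral to a flat unitary line bundle on a closed Riemannian manifold.
\medskip

We do not know whether the first assertion of theorem A holds for real hyperbolic manifolds of dimension $\geq 4$.
Our method says nothing about the untwisted Laplacian on functions.

The characters we use are the ones from which the simple supercuspidal representations are induced \cite{GR,IT}.
They are nontrivial on every unipotent radical, so every automorphic function transforming under one of them is
cuspidal. Removing the continuous spectrum by a supercuspidal condition at one place is an idea of Deligne and
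Kazhdan \cite{DKV}. Two further features matter here. These characters occur with multiplicity one on every inner
form of $GL(n)$, and over $\Q_2$ they take only the values $\pm1$, so that twisting by them merely changes the spin
structure. Theorems A, C and D rest on the Jacquet--Langlands correspondence, in the explicit local form due to Imai
and Tsushima \cite{IT}. Theorem B requires a comparison of two unitary groups which differ at a single place. There
we use the absence of endoscopy in the manner of Clozel \cite{Clozel} and Kottwitz \cite{K92}.

The paper is arranged as follows. Section \ref{sec:lattices} constructs the lattices and characters, and ends with
the statement of two equivalences of representations, theorems \ref{thm:linear} and \ref{thm:unitary}. From these we
deduce theorems A\,--\,C in section \ref{sec:main} and theorem D in section \ref{sec:surfaces}. The two equivalences
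are proved in sections \ref{sec:prooflinear} and \ref{sec:unitary}. The appendix supplies proofs of the local facts
we use, which are familiar to specialists.

\section{Lattices with cuspidal characters}\label{sec:lattices}

Let $G$ be a connected linear semisimple Lie group, $K$ a maximal compact subgroup, $\G\subset G$ a torsion free
lattice, and $\chi$ a unitary character of $\G$. The group $G$ acts by right translation on
\begin{equation}
L^2(\G\backslash G,\chi)\ =\ \{\,f \mid f(\gamma g)=\chi(\gamma)f(g)\ \text{for $\gamma\in\G$},\ \
|f|\in L^2(\G\backslash G)\,\}\,.
\end{equation}
We call two pairs $(\G,\chi)$, $(\G',\chi')$ \emph{equivalent} if these unitary representations are isomorphic. The
character $\chi$ determines a flat line bundle $L_\chi$ on the manifold $\G\backslash G/K$.

Suppose for the moment that $\chi$ takes values in $\{\pm1\}$, and that the isotropy representation of $K$ on the
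tangent space $\mathfrak p$ of $G/K$ lifts to $Spin(\mathfrak p)$. Then $G\times_K Spin(\mathfrak p)$ is a
$G$-equivariant spin structure on $G/K$. Let $\gamma\in\G$ act on it by left translation followed by the central
element $\chi(\gamma)\in Spin(\mathfrak p)$. The quotient is a spin structure on $\G\backslash G/K$, which we call the
\emph{spin structure of $\chi$}. Its spinor bundle is the locally homogeneous spinor bundle tensored with $L_\chi$.

\begin{lem}\label{lem:pairs}
For equivalent pairs, the Hodge Laplacians with coefficients in $L_\chi$ and $L_{\chi'}$ are unitarily equivalent in
each degree. So are the Dirac operators of the spin structures of $\chi$ and $\chi'$, when these are defined.
\end{lem}

\begin{proof}
Put $\cH=L^2(\G\backslash G,\chi)$. The square integrable sections of each bundle in question form a space
$(\cH\otimes W)^K$, with $W$ a finite dimensional unitary $K$-module. On the subspace $(\cH^\infty\otimes W)^K$ of
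smooth vectors, the operator is given by an element of $(U(\mathfrak g_\C)\otimes\operatorname{End}W)^K$ which does not
depend on $(\G,\chi)$. This subspace contains the compactly supported smooth sections and lies in the maximal domain.
The operator is essentially self-adjoint on compactly supported sections, by completeness, so the subspace is a core.
A unitary isomorphism of representations preserves smooth vectors and commutes with $U(\mathfrak g_\C)$. It therefore
intertwines the two self-adjoint operators.
\end{proof}

Our characters are defined locally. Fix a prime $p$, a uniformizer $\varpi$ of $\Q_p$, and a nontrivial character
$\psi$ of $\Z_p/p\Z_p$. Let $A=M_m(D)$ be a central simple $\Q_p$-algebra of degree $n=md\geq2$, with $D$ a division
algebra of degree $d$. Choose a uniformizer $\varpi_D$ of $D$ such that $\varpi_D^d=\varpi$. Let $\fA\subset A$ be the
order of integral matrices which are upper triangular modulo $\varpi_D$. Its radical is $\fP=\Pi\fA=\fA\Pi$, where
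\begin{equation}
\Pi\ =\ \begin{pmatrix}0&1_{m-1}\\ \varpi_D&0\end{pmatrix},\qquad \Pi^n=\varpi\,.
\end{equation}
The reduced trace maps $\fA$ into $\Z_p$ and $\fP$ into $p\Z_p$. Hence
\begin{equation}\label{theta}
\theta(1+x)\ =\ \psi\big(\Trd(\Pi^{-1}x)\big)\qquad(x\in\fP)
\end{equation}
is a character of the pro-$p$ group $J=1+\fP$. We put $\widetilde J=\langle\Pi\rangle\,\Z_p^\times J$, and let $\cS(A)$
denote the set of classes of irreducible smooth representations of $A^\times$ whose restriction to $J$ contains
$\theta$. The following is proved in the appendix.

\begin{lem}\label{lem:local}
{\rm a)} $\Nrd(J)=1+p\Z_p$.

\noindent{\rm b)} If $N$ is the unipotent radical of any proper parabolic subgroup of $A^\times$, then $\theta$ is
nontrivial on $J\cap N$.

\noindent{\rm c)} The members of $\cS(A)$ are the representations compactly induced from the characters of
$\widetilde J$ which extend $\theta$. Each is supercuspidal and contains $\theta$ exactly once.
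\end{lem}

The local Jacquet--Langlands correspondence \cite{DKV} is the bijection $\pi'\leftrightarrow\pi$ between the
essentially square integrable irreducible representations of $A^\times$ and of $GL(n,\Q_p)$ characterized by the
identity of characters
\begin{equation}\label{characters}
\Theta_{\pi'}(\gamma')\ =\ (-1)^{n-m}\,\Theta_\pi(\gamma)\,,
\end{equation}
for regular semisimple $\gamma'$, $\gamma$ with the same characteristic polynomial. Imai and Tsushima \cite{IT}
computed it on the representations in lemma \ref{lem:local}, for all $p$ and all $A$. We need only this part of their
theorem: if the same $\varpi$ and $\psi$ are used for both algebras,
\begin{equation}\label{IT}
\text{the correspondence restricts to a bijection}\ \ \cS(A)\leftrightarrow\cS(M_n(\Q_p))\,.
\end{equation}

We turn to the global setting. The field $E=\Q(\sqrt{-7})$ has class number one, its units are $\pm1$, and $2$ splits
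in it. We consider a reductive group $\bG$ over a field $F$, and a finite set $S$ of places of $F$, of one of three
kinds.
\begin{itemize}
\item[(I)] $F=E$, and $S$ consists of the two places above $2$. The group $\bG$ is the multiplicative group of a
central simple $E$-algebra $\cA$ of degree $n\geq2$, split at all places outside $S$.
\item[(II)] $F=\Q$ and $S=\{2,3\}$. The group $\bG$ is the multiplicative group of a quaternion algebra $\cA$, split at
all places outside $S$. Here $n=2$.
\item[(III)] $F=\Q$ and $S=\{2\}$. Let $\bG_0$ be the unitary group of the hermitian form
$\operatorname{diag}(1,\dots,1,-1)$ on $E^n$, with $n\geq3$. The group $\bG$ is an inner twist of $\bG_0$ by a class
which is trivial at all places outside $S$.
\end{itemize}
Away from $S$ we identify $\bG$ with $GL(n)$ in cases (I) and (II), and with $\bG_0$ in case (III), compatibly with
the inner twisting. Let $\nu:\bG\to\bT$ be the reduced norm or determinant; thus $\bT$ is $GL(1)$ in the first two
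cases, and the norm one torus of $E$ in the third. The archimedean points of $\ker\nu$ form the group
\begin{equation}
G\ =\ SL(n,\C)\,,\quad SL(2,\R)\,,\quad SU(n-1,1)\,,
\end{equation}
respectively. We shall also use $G^\sharp=\{g\in\bG(F_\infty)\mid|\nu(g)|=1\}$.

For $v\in S$ the group $\bG(F_v)$ has the form $A^\times$ considered above, so it contains a subgroup $J_v$ with a
character $\theta_v$. In cases (I) and (III) we take $\varpi=2$, and there is only one choice of $\psi$. In case (II)
we take $\varpi=6$ at both places, and choose the $\psi_v$ so that $\psi_2(x)\psi_3(x)=e^{-2\pi ix/6}$ for $x\in\Z$.

In cases (I) and (III) we also fix a prime $q\equiv3\pmod4$ which splits in $E$, for instance $q=11$, and a place $w$
of $F$ above $q$. There are infinitely many such primes. We have $\bG(F_w)\cong GL(n,\Q_q)$, and we set
\begin{equation}
C_w\ =\ \{\,g\in GL(n,\Z_q)\mid g\equiv\operatorname{diag}(a^2,1,\dots,1)\ \text{mod}\ q\ \text{for some $a$}\,\}\,.
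\end{equation}
In all cases put $C_v=J_v$ for $v\in S$. At the remaining finite places let $C_v$ be the stabilizer of the standard
lattice. Then $C=\prod_vC_v$ is a compact open subgroup of the group $\bG(\A_f)$ of finite adelic points over $F$, with
the character $\theta_S=\prod_{v\in S}\theta_v$. Define
\begin{equation}\label{gamma}
\begin{gathered}
\G\ =\ \bG(F)\cap C\,,\qquad \chi\ =\ \theta_S^{-1}|_\G\,,\\
\cH(\bG)\ =\ \{\,f\in L^2(\bG(F)\backslash\bG(\A)^1)\mid f(gc)=\theta_S(c)f(g)\ \text{for $c\in C$}\,\}\,,
\end{gathered}
\end{equation}
where $\bG(\A)^1$ is the kernel of $|\nu|_\A$. Note that $\chi$ takes values in $\{\pm1\}$ in cases (I) and (III).

The choice of $C$ is designed to make the adelic quotient consist of a single classical one.

\begin{lem}\label{lem:adelic}
The group $\G$ is a torsion free lattice in $G$, and $\cH(\bG)$ is isomorphic to
$L^2(\G\backslash G^\sharp,\chi)$ as a unitary representation of $G^\sharp$.
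\end{lem}

\begin{proof}
Let $T^c$ be the maximal compact subgroup of $\bT(\A_f)$. Since $\Q$ and $E$ have class number one and units $\pm1$,
we have $\bT(\A_f)=\bT(F)\,T^c$ and $\bT(F)\cap T^c=\{\pm1\}$. In case (III) the first identity uses that every idele
of norm one has the form $a/\bar a$. The group $\nu(C_v)$ is the maximal compact subgroup of $\bT(F_v)$ at all finite
places but one. This follows from lemma \ref{lem:local}a) above $2$, and is seen from diagonal matrices elsewhere. The
exceptional place is $w$ in cases (I) and (III), and $3$ in case (II). There $\nu(C_v)$ consists of the squares of
units, and does not contain $-1$. Consequently
\begin{equation}\label{direct}
\bT(\A_f)\ =\ \bT(F)\times\nu(C)\qquad\text{(direct product)}\,.
\end{equation}
In particular $\nu(\G)=1$, so $\G$ is an arithmetic lattice in $G$. In cases (I) and (III) its elements are then
congruent to $1$ modulo $q$ at $w$, which excludes torsion because $q$ is odd. In case (II), $\G$ embeds both in a
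pro-$2$ group and in a pro-$3$ group, and again has no torsion.

The kernel of $\nu$ is simply connected, absolutely almost simple, and noncompact at infinity. As $\nu$ is surjective
on archimedean points, the Hasse principle gives $\nu(\bG(F))=\bT(F)$. Strong approximation and (\ref{direct}) now give
$\bG(\A_f)=\bG(F)\,C$; see \cite[theorems 6.6, 7.12]{PR}. Hence $f\in\cH(\bG)$ is determined by its restriction to
$G^\sharp$. The only conditions on that restriction are square integrability modulo $\G$ and
$f(\gamma g)=\theta_S(\gamma)^{-1}f(g)$ for $\gamma\in\G$.
\end{proof}

\begin{lem}\label{lem:cusp}
Every $f\in\cH(\bG)$ is cuspidal.
\end{lem}

\begin{proof}
We may assume $f$ is continuous. Let $\mathbf N$ be the unipotent radical of a proper $F$-parabolic subgroup, and
$f_{\mathbf N}$ the constant term of $f$ along it. Fix $g\in\bG(\A)^1$ and $v\in S$. By lemma \ref{lem:local}b), applied
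to $g_v^{-1}\mathbf N(F_v)g_v$, there exists $u\in\mathbf N(F_v)$ such that $c=g_v^{-1}ug_v$ lies in $J_v$ and
$\theta_v(c)\neq1$. Then
$f_{\mathbf N}(g)=f_{\mathbf N}(ug)=f_{\mathbf N}(gc)=\theta_v(c)f_{\mathbf N}(g)$, so $f_{\mathbf N}(g)=0$.
\end{proof}

By the theorem of Gelfand and Piatetski-Shapiro, the space of cuspidal functions decomposes discretely, and smooth
compactly supported functions act on it by operators of trace class \cite{Godement}. Thus $\cH(\bG)$ has no continuous
spectrum, whether or not $\G$ is cocompact. In the next two statements, $n$ and the place $w$ are held fixed.

\begin{thm}\label{thm:linear}
In each of the cases {\rm(I)} and {\rm(II)}, the isomorphism class of the unitary representation $\cH(\bG)$ of $G^\sharp$
does not depend on the algebra $\cA$.
\end{thm}

\begin{thm}\label{thm:unitary}
In case {\rm(III)}, suppose that $\bG(\Q_2)$ is the multiplicative group of the algebra of degree $n$ with invariant
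$2/n$. Then $\cH(\bG)$ and $\cH(\bG_0)$ are isomorphic unitary representations of $U(n-1,1)$.
\end{thm}

\section{The main theorems}\label{sec:main}

We now deduce theorems A\,--\,C from theorems \ref{thm:linear} and \ref{thm:unitary}. The first step is to pass from
$G^\sharp$ to $G$.

\begin{lem}\label{lem:descend}
In cases {\rm(I)} and {\rm(III)}, if $\cH(\bG)\cong\cH(\bG')$, then the corresponding pairs $(\G,\chi)$ and
$(\G',\chi')$ are equivalent.
\end{lem}

\begin{proof}
In these cases $G^\sharp=Z\cdot G$, where $Z$ is the group of scalars of absolute value one. Extend each character
$\omega$ of the finite group $Z\cap G$ to a character $\widetilde\omega$ of $Z$. Restriction of functions to $G$ is a
$G$-isomorphism, unitary up to a constant, from the $\widetilde\omega$-eigenspace of $Z$ in
$L^2(\G\backslash G^\sharp,\chi)$ onto the $\omega$-eigenspace of $Z\cap G$ in $L^2(\G\backslash G,\chi)$. By lemma
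\ref{lem:adelic}, the former eigenspaces are isomorphic for the two pairs. Now sum over $\omega$.
\end{proof}

\noindent{\it Proof\/} of theorem C.\ \ Write $n=md$. There is a central simple $E$-algebra $\cA_m$ of degree $n$ with
invariants $1/d$ and $-1/d$ at the two places above $2$, and invariant zero elsewhere. It is the algebra of
$m\times m$ matrices over a division algebra of degree $d$. The associated lattice $\G_m\subset SL(n,\C)$ therefore has
$\Q$-rank $m-1$, and $\G_1$ is cocompact. By lemma \ref{lem:adelic},
\begin{equation}
M_m\ =\ \G_m\backslash SL(n,\C)/SU(n)
\end{equation}
is a manifold. Since $SU(n)$ is simply connected, the isotropy representation lifts to the spin group, and we give
$M_m$ the spin structure of its character $\chi_m$. The pairs $(\G_m,\chi_m)$ are mutually equivalent, by theorem
\ref{thm:linear} and lemma \ref{lem:descend}. Lemma \ref{lem:pairs} shows that the Dirac operators are unitarily
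equivalent. Their common spectrum is discrete because $M_1$ is closed. \qed
\medskip

\noindent{\it Proof\/} of theorem A.\ \ For $n=2$, the manifolds $M_1$ and $M_2$ just constructed are hyperbolic
$3$-manifolds, the first closed and the second noncompact. By strong approximation, each of the two lattices has index
$|SL(2,\mathbb F_q)|$ in a lattice independent of $q$. Their volumes thus tend to infinity with $q$.

For the last assertion, multiply $M_1$ and $M_2$ by the same flat spin torus. Expanding spinors in Fourier series on
the torus decomposes the Dirac operator of the product into operators $D\otimes\epsilon+1\otimes c_\xi$. Here $D$ is the
Dirac operator of $M_1$ or $M_2$, and the hermitian matrices $\epsilon$, $c_\xi$ depend only on the torus and the
frequency $\xi$. A unitary equivalence between the two operators $D$ thus induces one for the products. \qed
\medskip

\noindent{\it Proof\/} of theorem B.\ \ Put $n=r+1$. We must first show that a group $\bG$ as in theorem
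\ref{thm:unitary} exists. By \cite[proposition 2.6]{K86}, a family of local classes in $H^1(\Q_v,\bG_0^{\rm ad})$, almost
all trivial, comes from a global class precisely when the sum of their images in $\Z/\gcd(n,2)\Z$ vanishes; see also
\cite[\S2]{Clozel}. At the split place $2$ the map in question is the reduction homomorphism from
$H^1(\Q_2,PGL(n))=\Z/n\Z$. So the family which equals $2\in\Z/n\Z$ at this place, and is trivial at all others, is
global. For the resulting inner form,
\begin{equation}\label{attwo}
\bG(\Q_2)\cong GL(m,D)\,,\qquad m=\gcd(n,2)\,,\qquad \deg D=d=n/m>1\,.
\end{equation}

This group is anisotropic over $\Q$. Indeed, since $\bG(\R)=U(n-1,1)$, a proper $\Q$-parabolic subgroup would have
block sizes $(1,n-2,1)$ over $\overline\Q$. By (\ref{attwo}) all its block sizes would be divisible by $d$, which is
impossible. Hence the lattice attached to $\bG$ is cocompact in $SU(r,1)$. The one attached to $\bG_0$ is not, as the
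hermitian form is isotropic. Theorem \ref{thm:unitary} and lemmas \ref{lem:descend} and \ref{lem:pairs} now give the
assertion about Hodge Laplacians.

Finally, $K\cong U(r)$ acts on $\mathfrak p\cong\C^r$ by $k\mapsto(\det k)\,k$, with determinant $(\det k)^{r+1}$. For odd
$r$ this character is a square, so the isotropy representation lifts to the spin group. Lemma \ref{lem:pairs} then
applies to the Dirac operators as well. \qed

\section{Surfaces}\label{sec:surfaces}

Let $\Sigma$ be a hyperbolic surface of finite area, and $L$ a flat unitary line bundle on it, with holonomies
$\zeta_1,\dots,\zeta_k$ around the cusps. If some $\zeta_j$ equals $1$, the Laplacian $\Delta_L$ has continuous
spectrum. If none does, the spectrum is discrete, and the Selberg trace formula \cite[chapter 6]{Hejhal} gives
\begin{equation}\label{heat}
\begin{aligned}
\tr e^{-t\Delta_L}\ =\ &\frac{\operatorname{area}\Sigma}{4\pi}\int_\R e^{-t(s^2+1/4)}\,s\tanh(\pi s)\,ds\\
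&\qquad-\ \frac{e^{-t/4}}{\sqrt{4\pi t}}\ \sum_{j=1}^k\log|1-\zeta_j|\ +\ O(e^{-c/t})
\end{aligned}
\end{equation}
as $t\to0$, for some $c>0$. The first term has an asymptotic expansion in integral powers of $t$, beginning with
$\operatorname{area}\Sigma/(4\pi t)$.
\medskip

\noindent{\it Proof\/} of theorem D.\ \ We use case (II). For $\cA=M_2(\Q)$ the lattice (\ref{gamma}) is $\G_1(6)$. It
has index $12$ in $PSL(2,\Z)$ and four cusps, so the quotient is a four-punctured sphere of area $4\pi$. At both places
of $S$ we have
\[
\Pi=\begin{pmatrix}0&1\\6&0\end{pmatrix},\qquad
\tr\left(\Pi^{-1}\begin{pmatrix}a-1&b\\6c&d-1\end{pmatrix}\right)=b+c\,.
\]
Hence $\chi$ is the character in the statement of the theorem. For the quaternion algebra of discriminant $6$ we get a
cocompact torsion free lattice $\G'$ with a character $\chi'$. Theorem \ref{thm:linear} and lemma \ref{lem:adelic}
identify $L^2(\G\backslash G^\sharp,\chi)$ with $L^2(\G'\backslash G^\sharp,\chi')$. Since $G^\sharp/O(2)=\mathbb H$, the
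$O(2)$-invariant vectors are the square integrable sections of $L_\chi$ and $L_{\chi'}$, and the argument of lemma
\ref{lem:pairs} shows that the two Laplacians are isospectral. By (\ref{heat}) the closed surface also has area $4\pi$,
so its genus is two.

Now let $L$ have order at most five, with $k\geq1$, and suppose that $\Delta_L$ has discrete spectrum. Each $\zeta_j$ is
then a nontrivial root of unity of order at most five, so $|1-\zeta_j|\geq2\sin(\pi/5)>1$. The heat trace (\ref{heat})
therefore contains both $t^{-1}$ and $t^{-1/2}$ with nonzero coefficients. On a closed manifold of dimension $\ell$,
only the powers $t^{i-\ell/2}$ with $i\in\Z$ can occur. \qed

\begin{rem}\rm
At the cusps $\infty$, $0$, $\frac12$, $\frac13$ of $\G_1(6)$, the parabolic generators have $b+c=1,-1,1,-1$. The four
holonomies are thus $e^{\pm\pi i/3}$, and each $\log|1-\zeta_j|$ in (\ref{heat}) vanishes, in agreement with the theorem.
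\end{rem}

\section{Proof of theorem \ref{thm:linear}}\label{sec:prooflinear}

It suffices to compare $\cA$ with the matrix algebra $M_n(F)$. We regard representations of $\bG(\A)^1$ as
representations of $\bG(\A)$ trivial on the central subgroup $\R_{>0}$.

The global Jacquet--Langlands correspondence, for an algebra split at the archimedean places, reads as follows
\cite[theorem 5.1]{Badulescu}. The discrete spectra of $\bG$ and of $GL(n)$ are multiplicity free. There is an injection
$\pi'\mapsto\pi$ from the first into the second, such that $\pi'_v\cong\pi_v$ wherever $\cA$ is split, and such that at
the other places
\begin{equation}\label{pm}
\Theta_{\pi'_v}\ =\ \pm\,\Theta_{\pi_v}\qquad\text{on corresponding regular semisimple classes}.
\end{equation}
Its image consists of those $\pi$ for which, at each nonsplit place, $\Theta_{\pi_v}$ does not vanish identically on the
classes coming from $\cA_v$.

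We claim that for $v\in S$,
\begin{equation}\label{iff}
\pi'_v\in\cS(\cA_v)\quad\Longleftrightarrow\quad\pi_v\in\cS(M_n(F_v))\,.
\end{equation}
This is clear if $\cA_v$ is split, so assume it is not. If $\pi_v\in\cS(M_n(F_v))$, then (\ref{characters}), (\ref{pm})
and the linear independence of characters show that $\pi'_v$ corresponds to $\pi_v$ under the local correspondence. Thus
$\pi'_v\in\cS(\cA_v)$, by (\ref{IT}). Conversely, suppose $\pi'_v\in\cS(\cA_v)$, and let $\sigma\in\cS(M_n(F_v))$ correspond
to it under (\ref{IT}). Every regular elliptic class comes from $\cA_v$, so $\Theta_{\pi_v}=\pm\Theta_\sigma$ on the
regular elliptic set. In particular $\pi_v$ and $\sigma$ have the same central character. But $\sigma$ is supercuspidal,
so on the elliptic set its character is orthogonal to that of every other irreducible representation with this central
character. Hence $\pi_v\cong\sigma$, which proves (\ref{iff}).

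Any discrete $\pi$ with $\pi_v\in\cS(M_n(F_v))$ for both $v\in S$ lies in the image of the injection, by
(\ref{characters}). So $\pi'\mapsto\pi$ is a bijection between the sets $\mathcal D(\bG)$ and $\mathcal D(GL(n))$ of
discrete automorphic representations whose components at $S$ contain the $\theta_v$. Lemma \ref{lem:cusp} places
$\cH(\bG)$ in the discrete spectrum. Each $\theta_v$ occurs exactly once in $\pi'_v$, by lemma \ref{lem:local}c), and so
\begin{equation}
\cH(\bG)\ \cong\ \widehat{\bigoplus_{\pi'\in\mathcal D(\bG)}}\ \ \pi'_\infty\otimes
\bigotimes_{v\notin S,\ v<\infty}(\pi'_v)^{C_v}\,.
\end{equation}
The same formula holds for $GL(n)$. Its summands involve only places outside $S$, where $\pi'_v\cong\pi_v$ and the groups
$C_v$ agree. The two sums are therefore isomorphic term by term. \qed

\section{Unitary groups}\label{sec:unitary}

In this section we prove theorem \ref{thm:unitary} by comparing trace formulas. The simple form of Arthur's trace
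formula asks for a test function which is cuspidal at two places, and we have only the place $2$ at our disposal. We
shall see that it suffices, because it splits in $E$.

For $A=M_n(\Q_2)$, and for $A=M_m(D)$ as in (\ref{attwo}), consider the function on $A^\times$ which equals
$\vol(J)^{-1}\overline\theta$ on $J$ and vanishes elsewhere. We call it $\phi_0$ in the first case and $\phi$ in the second.
It acts in any representation as the projection onto the $\theta$-isotypic subspace. For a parabolic subgroup
$LN\neq A^\times$, for $l\in L$ and $x\in A^\times$,
\begin{equation}\label{cuspfn}
\int_N\phi(x^{-1}lux)\,du\ =\ 0\,,
\end{equation}
and likewise for $\phi_0$. Indeed, if the integrand is not zero, it is supported on one coset of $N\cap xJx^{-1}$, and it
transforms under this group by a character which is nontrivial by lemma \ref{lem:local}b).

Call $\gamma\in A^\times$ \emph{elliptic} if the algebra $\Q_2[\gamma]$ is a field. We write $O_\gamma$ for orbital
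integrals, and $e(\gamma)$ for the Kottwitz sign of the centralizer of a semisimple element $\gamma$. Centralizers which are
inner forms of each other are given compatible measures, as in \cite{K88}.

\begin{lem}\label{lem:match}
{\rm a)} The orbital integrals of $\phi_0$ vanish at all non-elliptic elements, and those of $\phi$ vanish at all
non-elliptic semisimple elements.

\noindent{\rm b)} Let $\gamma_0\in GL(n,\Q_2)$ be elliptic, and let $\gamma\in GL(m,D)$ be a semisimple element with the
same characteristic polynomial. Then $e(\gamma_0)\,O_{\gamma_0}(\phi_0)=e(\gamma)\,O_\gamma(\phi)$.
\end{lem}

An element $\gamma$ as in b) always exists, since a field whose degree over $\Q_2$ divides $n$ embeds in $M_m(D)$.

\begin{proof}
Each of the classes in a) is induced from a proper Levi subgroup $L$. Its orbital integral is therefore a multiple of
an orbital integral, on $L$, of the constant term of the function. That constant term vanishes by (\ref{cuspfn}).

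For b), suppose first that $\gamma_0$ is regular. Both sides vanish unless $|\det\gamma_0|=1$, so we assume this. As
$p=2$, we have $\widetilde J=\langle\Pi\rangle J$, and the elements of $\widetilde J$ whose reduced norm is a unit are those
of $J$. Let $\pi'\in\cS(M_m(D))$. By lemma \ref{lem:local}c) and the Frobenius formula,
\[
\Theta_{\pi'}(\gamma)\ =\ \sum_{x\in GL(m,D)/\widetilde J}\theta(x^{-1}\gamma x)\,,
\]
where $\theta$ is extended by zero; the sum is finite because $\gamma$ is regular elliptic. The subgroup $2^\Z J$ has
index $n$ in $\widetilde J$, so
\begin{equation}
\int_{GL(m,D)/2^\Z}\phi(x^{-1}\gamma x)\,dx\ =\ n\ \overline{\Theta_{\pi'}(\gamma)}\,.
\end{equation}
The same formula holds for $\phi_0$ and $\gamma_0$, with any $\pi\in\cS(M_n(\Q_2))$. The centralizers of $\gamma$ and
$\gamma_0$ are isomorphic tori, compact modulo $2^\Z$. Since $n-m$ is even, (\ref{characters}) and (\ref{IT}) give
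$O_{\gamma_0}(\phi_0)=O_\gamma(\phi)$.

Together with a), this says that $\phi_0$ and $\phi$ have matching orbital integrals at all regular semisimple elements.
By \cite[proposition 2]{K88}, such functions have matching orbital integrals at all semisimple elements, once the signs
$e(\cdot)$ are inserted.
\end{proof}

Let $f_\infty\in C_c^\infty(U(n-1,1))$ be finite under a maximal compact subgroup on both sides. Let $h$ be the product of
$f_\infty$ with the normalized characteristic functions of the groups $C_v$, $v\neq2$, and put $f_0=\phi_0\otimes h$ and
$f=\phi\otimes h$. We use Tamagawa measures on adelic groups, factored in the same way for $\bG$ and $\bG_0$ away from $2$,
and write $\tau$ for Tamagawa numbers. The quotient $\bG(\Q)\backslash\bG(\A)$ is compact, as we saw in section
\ref{sec:main}. The trace formula and lemma \ref{lem:match}a) give
\begin{equation}\label{elliptic}
\tr\big(f_\infty\mid\cH(\bG)\big)\ =\ \sum_\gamma\ \tau(\bG_\gamma)\,O_\gamma(f)\,,
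\end{equation}
where $\gamma$ runs over the conjugacy classes in $\bG(\Q)$ which are elliptic at $2$.

\begin{lem}\label{lem:simple}
The identity {\rm(\ref{elliptic})} also holds with $\bG_0$ and $f_0$ in place of $\bG$ and $f$.
\end{lem}

\begin{proof}
We apply Arthur's invariant trace formula \cite{A2} to $f_0$. By (\ref{cuspfn}), $f_0$ is cuspidal at one place, so the
spectral side reduces to its discrete part \cite[theorem 7.1(a)]{A2}. By lemma \ref{lem:local}c), $\phi_0$ annihilates
every representation induced from a proper parabolic subgroup. The discrete part is therefore just the trace of $f_0$ on
the discrete spectrum. By lemma \ref{lem:cusp}, this is the trace of $f_\infty$ on $\cH(\bG_0)$.

The geometric side is a finite linear combination of distributions $I_{\mathbf M}(\gamma,f_0)$, where $\mathbf M$ is a Levi
subgroup over $\Q$. As $\bG_0$ has $\Q$-rank one, the only proper Levi subgroup up to conjugacy is
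\[
\mathbf M\ =\ \operatorname{Res}_{E/\Q}GL(1)\times U(n-2)\,.
\]
We claim that its terms vanish. Let $\mathbf M_v$ denote $\mathbf M$ regarded as a Levi subgroup over $\Q_v$. The descent and
splitting formulas \cite[\S\S8--9, in particular corollary 9.2]{A1} express $I_{\mathbf M}(\gamma,f_0)$ as a linear
combination of products
\begin{equation}\label{split}
\prod_v\ \widehat I^{\ \mathbf L_v}_{\mathbf M_v}\big(\gamma,\,(f_{0,v})_{\mathbf L_v}\big)\,,
\end{equation}
taken over a finite set of places containing $2$. Here $\mathbf L_v\supset\mathbf M_v$ is a Levi subgroup over $\Q_v$, and
$(f_{0,v})_{\mathbf L_v}$ is the corresponding invariant constant term. The coefficient of (\ref{split}) is zero unless the
coranks of the $\mathbf M_v$ in the $\mathbf L_v$, computed over $\Q_v$, add up to the corank of $\mathbf M$ in $\bG_0$,
computed over $\Q$. The latter is one. On the other hand,
\[
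\mathbf M_2\ =\ GL(1)\times GL(n-2)\times GL(1)
\]
has corank two in $GL(n)$. So $\mathbf L_2$ is a proper subgroup in every term which occurs, and the factor at $2$ in
(\ref{split}) vanishes by (\ref{cuspfn}). This proves the claim.

The terms with $\mathbf M=\bG_0$ are multiples of ordinary orbital integrals. By lemma \ref{lem:match}a), only classes which
are elliptic at $2$ remain. These are semisimple and elliptic over $\Q$, so each contributes
$\tau((\bG_0)_\gamma)\,O_\gamma(f_0)$; see \cite[\S7 and theorem 8.2]{A2}.
\end{proof}

It remains to compare the two sums. Let $\bG^*$ be the common quasi-split inner form of $\bG$ and $\bG_0$. According to
Kottwitz \cite[\S9]{K86}, \cite{K88}, the right hand side of (\ref{elliptic}) equals
\begin{equation}\label{prestable}
\tau(\bG^*)\ \sum_{\gamma^*}\ \sum_{\kappa\in\mathfrak K(I/\Q)}\ \sum_\gamma\
\langle\operatorname{obs}(\gamma),\kappa\rangle\,e(\gamma)\,O_\gamma(f)\,.
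\end{equation}
Here $\gamma^*$ runs over the semisimple stable classes in $\bG^*(\Q)$ which are elliptic at $2$, and $I$ is the centralizer of
$\gamma^*$. The inner sum is over the conjugacy classes in $\bG(\A)$ which are everywhere locally stably conjugate to
$\gamma^*$. The finite group $\mathfrak K(I/\Q)$ consists of the Galois invariant elements of
$Z(\widehat I)/Z(\widehat\bG)$ whose image in $H^1(\Q_v,Z(\widehat\bG))$ is trivial for every $v$.

This group is trivial. In fact, any $\kappa\in\mathfrak K(I/\Q)$ lifts to an element of $Z(\widehat I)$ fixed by the Galois
group of $\Q_2$. Over $\Q_2$, the group $I$ is the restriction of scalars of a general linear group over the field
$\Q_2[\gamma^*]$. Hence $Z(\widehat I)$ is a product of copies of $\C^\times$, which that Galois group permutes transitively.
The fixed elements form the diagonal $\C^\times=Z(\widehat\bG)$, and so $\kappa=1$.

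Thus (\ref{prestable}) is $\tau(\bG^*)$ times the sum over $\gamma^*$ of the products
\begin{equation}
\prod_v\ \sum_{\gamma_v}\ e(\gamma_v)\,O_{\gamma_v}(f_v)
\end{equation}
of local stable orbital integrals. By lemma \ref{lem:simple}, the same expression for $\bG_0$ and $f_0$ computes the trace on
$\cH(\bG_0)$. For $v\neq2$ the local factors of the two expressions coincide, because the groups and the functions do. For
$v=2$ stable conjugacy is ordinary conjugacy, and the factors coincide by lemma \ref{lem:match}b). We conclude that
\begin{equation}
\tr\big(f_\infty\mid\cH(\bG)\big)\ =\ \tr\big(f_\infty\mid\cH(\bG_0)\big)
\end{equation}
for every $f_\infty$ as above. Both representations decompose discretely, and both traces converge absolutely. By the linear
independence of characters \cite[lemma 16.1.1]{JL}, every irreducible representation has the same multiplicity in the two
spaces. This proves theorem \ref{thm:unitary}. \qed

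\appendix

\section{Appendix}\label{appendix}

We prove lemma \ref{lem:local}. The arguments are standard in the theory of types; compare \cite{GR,IT}.

The group $\Nrd(J)$ is a pro-$p$ subgroup of $\Z_p^\times$, so it lies in $1+p\Z_p$. The algebra $D$ contains an unramified
extension of $\Q_p$ of degree $d$, whose norm maps the principal units onto $1+p\Z_p$. For such a unit $u$, the matrix
$\operatorname{diag}(u,1,\dots,1)$ lies in $J$. This proves a).

For the other two parts we use the perfect pairing $A\times A\to\Q_p/p\Z_p$ given by $(a,b)\mapsto\Trd(ab)$. The annihilator
of $\fP$ under this pairing is $\fA$. Note also that
\begin{equation}\label{coset}
\Pi^{-1}+\fA\ =\ \Pi^{-1}J\ =\ \{\,y^{-1}\mid y\in J\Pi\,\}\,.
\end{equation}
Any $y\in J\Pi$ is topologically nilpotent and has reduced norm of valuation one. Its reduced characteristic polynomial is
therefore an Eisenstein polynomial. In particular, all elements of (\ref{coset}) have irreducible characteristic polynomial.

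In the situation of b), write $N=1+\fn$, so that $J\cap N=1+(\fP\cap\fn)$. The annihilator of $\fn$ is the corresponding
parabolic subalgebra $\mathfrak q$. If $\theta$ were trivial on $J\cap N$, then $\Pi^{-1}$ would lie in $\fA+\mathfrak q$, the
annihilator of $\fP\cap\fn$. Some element of (\ref{coset}) would then belong to $\mathfrak q$. But all elements of
$\mathfrak q$ have reducible characteristic polynomial. This proves b).

The group $\widetilde J$ normalizes $J$ and $\theta$. We show that, conversely, any $g\in A^\times$ which intertwines $\theta$
lies in $\widetilde J$. If $\theta(x)=\theta(gxg^{-1})$ on $J\cap g^{-1}Jg$, then
\[
\Pi^{-1}-g^{-1}\Pi^{-1}g\ \in\ \fA+g^{-1}\fA g\,,
\]
by duality. In view of (\ref{coset}), there exists $y\in J\Pi$ with $gyg^{-1}\in J\Pi$. Now consider the reduced building of
$A^\times$, and the chamber defined by $\fA$. Every element of $J\Pi$ permutes the $m$ vertices of this chamber cyclically, so
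the barycenter is its only fixed point in the chamber. Fixed point sets are convex, and the chamber is a neighborhood of its
barycenter, so there is no other fixed point in the building. Applying this to $y$ and $gyg^{-1}$, we see that $g$ fixes the
barycenter. Hence $g\in\langle\Pi\rangle\fA^\times$, and we may assume $g\in\fA^\times$. The condition $gyg^{-1}\in J\Pi$ then
says that the image of $g$ in $\fA/\fP\cong(\mathbb F_{p^d})^m$ is fixed under conjugation by $\Pi$. This automorphism permutes
the factors cyclically, and its $m$-th power acts on each by a generator of the Galois group. Its fixed ring is thus
$\mathbb F_p$, and $g\in\Z_p^\times J$, as required.

The quotient $\widetilde J/\ker\theta$ is abelian, being generated by $\Pi$ and central elements. So $\theta$ extends to a
character $\Lambda$ of $\widetilde J$. The group $\widetilde J$ is open, contains the center, and is compact modulo the center,
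and only its own elements intertwine $\Lambda$. The representation $\pi_\Lambda$ compactly induced from $\Lambda$ is therefore
irreducible and supercuspidal. In Mackey's formula for $\operatorname{Hom}_J(\theta,\pi_\Lambda)$, only double cosets which
intertwine $\theta$ can contribute, so this space has dimension one. Finally, let $\pi$ be any irreducible smooth
representation containing $\theta$. Its $\theta$-isotypic subspace is a finite dimensional representation of the abelian group
$\widetilde J/\ker\theta$, and thus contains some extension $\Lambda$. Frobenius reciprocity gives $\pi\cong\pi_\Lambda$. This
proves c).

\end{document}
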